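# Chaos from Arbitrarily Weak Aging of Dry Friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single block, held by a spring on a uniformly moving surface, is studied for general phenomenological friction laws. Chaos in this system has been tied to strong aging of the static friction. It is proved here that any finite positive initial aging rate suffices, provided that the kinetic friction starts below the static friction and weakens with velocity. For every such law there is an open set of masses, stiffnesses and velocities for which the stick-slip map is uniformly expanding. If the kinetic friction starts with a negative slope, such parameters are given explicitly, and the chaotic attractor absorbs every motion except unstable continuous sliding. A complementary inequality excludes chaos. For weak concave aging and a kinetic friction with one minimum, the results combine into a necessary and sufficient condition.

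PACS numbers: 05.45.-a, 46.55.+d, 81.40.Pq

&nbsp;

Coulomb's laws describe dry friction by two numbers, the force that starts a sliding motion and the smaller force that maintains it [1]. Experiments show that neither is constant. (i) Static friction *ages*: it grows with the time spent at rest, typically slowly and by a modest fraction [2,3]. (ii) Kinetic friction often *weakens* with the sliding velocity before viscous effects make it rise again [3].

Elmer [4] surveyed the consequences of such laws for a harmonic oscillator in contact with a moving surface. He found three attractors: continuous sliding, oscillation without sticking, and periodic stick-slip motion. He showed that chaos needs *overshooting*, in which the block overtakes the surface at the end of a slip. He concluded that overshooting requires a large ratio of aged to fresh static friction, which most real systems lack.

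Chaos due to aging had been found by Vetyukov *et al.* [5]. Metrikin *et al.* [6] constructed its parameter domains for constant kinetic friction and piecewise linear aging (see also [7]). For constant kinetic friction the aging must indeed be strong, as we shall confirm. Without aging, a velocity dependent kinetic friction can cause overshooting, as Teufel *et al.* [8] found numerically, but it cannot cause chaos. Chaos has also been proved for a periodically forced block [9].

The aim of this paper is to show that aging and weakening *together* produce chaos in the unforced system, however small both effects are. The list of three attractors is therefore incomplete for every law of this kind.

A block of mass $M$ is attached to a spring of stiffness $\kappa$ and lies on a surface moving with velocity $v_0>0$. I call the triple $(M,\kappa,v_0)$ the *apparatus*. During a slip

$$M\ddot x+\kappa x={\rm sign}(v_0-\dot x)\,F_K(|v_0-\dot x|).\tag{1}$$

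When $\dot x$ reaches $v_0$ and $|\kappa x|\le F_S(0)$, the block sticks. It breaks away when $\kappa x$ first exceeds $F_S(t)$, where $t$ is the time since it stuck. This is the model of [4]. Write

$$s=F_S(0),\qquad a=F_S'(0),\qquad F_0=F_K(0),\qquad u=\sqrt{\kappa M}\,v_0 .$$

The following is assumed throughout:

- Both laws are $C^2$ on $[0,\infty)$, and $s>F_0$.
- $F_S$ is nondecreasing, and $F_S(t)/t\to0$ for $t\to\infty$.
- $F_K(v)$ is positive for $v>0$ and bounded away from zero for $v\to\infty$.

The *stick-slip map* $T$ sends one breakaway force to the next. I call an apparatus *chaotic* if there is an interval $I$ of breakaway forces with three properties:

1. $T$ maps $I$ into itself and consists there of finitely many $C^2$ branches with $|T'|\ge\lambda>1$.
2. $T$ has exactly one absolutely continuous invariant probability measure on $I$.
3. For Lebesgue almost every starting value in $I$, the breakaway forces are distributed according to this measure.

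In particular, the Lyapunov exponent is at least $\ln\lambda$ per stick, and $I$ contains no stable cycle.

Weakening is measured by

$$\Gamma(v)=\int_0^\pi F_K\big(v(1-\cos\theta)\big)\cos\theta\,d\theta .\tag{2}$$

This is the energy integral in Makarenkov's test for periodic stick-slip motion [10]. Pairing $\theta$ with $\pi-\theta$ shows that $\Gamma(v)>0$ whenever $F_K$ is nonincreasing and not constant on $[0,2v]$. The results are as follows.

**Theorem 1.** *If $a>0$ and $\Gamma(v)>0$ for at least one $v$, then there is a nonempty open set of chaotic apparatuses.*

No size condition appears. For example, the theorem applies to $F_S=s+\epsilon\ln(1+t/t_a)$ for all $\epsilon>0$ and $t_a>0$.

**Theorem 2.** *Let $a>0$ and $F_K'(0)=-\gamma<0$. Put $p_0=(s-F_0)/(s+3F_0)$. Fix an integer $n\ge1$ and a number $\rho$ with*

$$\frac{(1-p_0)\,p_0^{\,n+1}}{1-p_0^{\,n+1}}<\rho-1<p_0^{\,n+1}.\tag{3}$$

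*For every sufficiently small $v_0$ and for $\kappa=\rho a/v_0$ there is an open interval of masses, with*

$$\sqrt{\kappa M}=\frac{4F_0(s+F_0)}{\pi\gamma v_0^2}\,[1+o(1)]\qquad(v_0\to0),\tag{4}$$

*for which the apparatus is chaotic. Continuous sliding is then unstable, and every other motion enters $I$ in finite time. These properties persist under small changes of the apparatus.*

**Theorem 3.** *Let $F_+=\max_{[0,v_0]}F_K$ and $F_-=\inf_{[v_0,\infty)}F_K$. Suppose that $F_S$ is constant, or that*

$$\sqrt{(F_S(\infty)-F_+)^2+u^2}+2(F_+-F_-)\le\sqrt{(s+F_+)^2+u^2}.\tag{5}$$

*Then every motion is regular. If it sticks infinitely often, its breakaway forces converge monotonically. Otherwise the maxima of $x$ after the last stick form a monotone sequence.*

**Corollary.** *Let $F_K$ be nonincreasing up to some $v_m\in[0,\infty]$ and nondecreasing beyond it. Let $F_S$ be concave with $F_S(\infty)\le s+2F_0$. Then a chaotic apparatus exists if and only if $F_S$ is not constant and $F_K(v)<F_0$ for some $v$.*

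We begin with the slips, which do not depend on the aging. Let $q=\kappa x$ and $y=\sqrt{\kappa M}\,\dot x$, and measure the time of a slip in units of $\sqrt{M/\kappa}$. Equation (1) becomes

$$\dot q=y,\qquad \dot y=-q\pm\varphi(y),\qquad \varphi(y)=F_K(v_0|1-y/u|).\tag{6}$$

The upper sign holds for $y<u$ (*lagging slip*) and the lower one for $y>u$ (*overshoot*). I say that a slip *arrives* when it reaches the line $y=u$. During a stick, $q$ grows at the rate $r=\kappa v_0$ per unit of physical time.

Thus the slips depend only on $(u,v_0)$, and the sticks depend only on $r$. The triples $(u,v_0,r)$ and $(M,\kappa,v_0)$ determine each other continuously. Hence slips and sticks can be tuned independently.

The only equilibrium of (6) is continuous sliding, $(F_K(v_0),0)$. Its linearization has determinant one. All other orbits cross $y=0$ transversally, downward to the right of the equilibrium and upward to the left of it. Consider a lagging slip that starts at $(q,u)$ with $q>F_0$. Let $g(q)$ be its arrival point, and put $g(q)=F_0$ if it never arrives. We need four facts.

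(a) *An orbit in $y<u$ that never arrives and changes the sign of $y$ only finitely often converges to the equilibrium.* Unless it is the equilibrium itself, the latter is then a stable node.

Indeed, for $y<0$ the energy $q^2+y^2$ decreases. For $0<y<u$ the force $q$ increases, and it cannot grow without bound because $y$ would then turn negative. The orbit is therefore bounded with $q$ eventually monotone, so it converges to the equilibrium. Complex eigenvalues would force infinitely many sign changes. The eigenvalues are thus real with product one, and they must be negative.

(b) *If the slip arrives, then $g(q)\le F_0$ and $y$ has changed sign exactly twice.*

Arrival requires $\dot y=F_0-g\ge0$. Since $g<q$, there must be at least two sign changes. Call the first two crossing points $q_{\max}$ and $q_{\min}$. The first arc of the orbit cuts the strip $0\le y\le u$, so a third crossing lies to the left of $q_{\max}$. After such a crossing the orbit is trapped inside its own last turn and never arrives.

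(c) *The function $g$ is nonincreasing.*

Suppose the slip from $q$ arrives. Together with a segment of $y=u$ it bounds a loop around the equilibrium. An orbit in $y<u$ outside this loop cannot converge to the equilibrium. Nor can it travel from left to right through the strip $0<y<u$, because the last arc of the loop blocks it. By (a), *every orbit outside the loop arrives*, and it does so to the left of $g(q)$.

(d) *The function $g$ is continuous in $(q,u,v_0)$.*

Where $g<F_0$ the arrival is transversal and the claim is standard. Where $g=F_0$, the orbit of the lagging vector field stays in $y\le u$, touching $y=u$ at most at $(F_0,u)$. By (a) it goes on to a third sign change or into a stable node. A neighboring orbit either arrives near $F_0$, or follows it there and never arrives. In both cases its value of $g$ is near $F_0$.

Where $g<F_0$, the map $g$ is $C^2$ in $q$, and its derivatives depend continuously on the parameters. Liouville's formula gives

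$$g'(q)=-\frac{q-F_0}{F_0-g(q)}\,\exp\int\varphi'(y)\,dt<0.\tag{7}$$

An overshoot is simpler. Here $\dot q>u$ while $q^2+y^2$ strictly decreases, so every overshoot arrives in finite time. The arrival is transversal, since a tangency has $\ddot y=-u<0$ and cannot be reached from above. For a start at $(q,u)$ with $q<-F_0$, denote the arrival point by $\hat g(q)>-F_0$. Integration of $d(q^2+y^2)/dq=-2\varphi$ and Liouville's formula give

$$\hat g(q)=-q-2\bar\varphi<|q|,\qquad \hat g'(q)=-\frac{|q|-F_0}{\hat g(q)+F_0}\,\exp\Big(-\!\int\varphi'(y)\,dt\Big)<0,\tag{8}$$

where $\bar\varphi$ is the mean of $\varphi$ with respect to $q$ along the overshoot.

If $g(q)<-s$, the block cannot stick at the end of the lagging slip. It overshoots and arrives again at

$$P(q)=\hat g(g(q)).$$

By (7) and (8), $P'(q)>0$ for $q\ge s$. The assumption $s>F_0$ is essential here.

Next we bound the depth of a slip that arrives. Put $\Delta=F_+-F_-$ and $R=\sqrt{(q-F_+)^2+u^2}$. For any constant $c$, the function $(q-c)^2+y^2$ changes at the rate $2y(\varphi-c)$. It is therefore nonincreasing for $c=F_+$ while $0\le y\le u$, and for $c=F_-$ while $y\le0$. On the three arcs in (b) this gives

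$$q_{\max}\le F_++R,\qquad q_{\min}\ge 2F_--q_{\max},\qquad (F_+-g)^2+u^2\le(F_+-q_{\min})^2 .$$

Since $q_{\min}<F_K(v_0)\le F_+$, it follows that

$$(F_+-g)^2+u^2\le(R+2\Delta)^2.\tag{9}$$

In (9), $F_-$ may be replaced by the minimum of $F_K$ over the relative velocities that actually occur while $y\le0$. Equality holds for the step law that equals $F_+$ below $v_0$ and $F_-$ above it. The bound is thus the best possible in terms of $F_\pm$.

This proves Theorem 3, by the monotonicity argument of [4]. All breakaway forces lie in $[s,F_S(\infty)]$. If (5) holds, then (9) gives $g(F_S(\infty))\ge-s$. By (c), no slip that follows a stick ends in an overshoot. After an arrival at $q\in[-s,s]$ the next breakaway force is

$$H(q)=F_S\big(\inf\{t>0:\ q+rt>F_S(t)\}\big),$$

which is nonincreasing in $q$. Hence $T=H\circ g$ is nondecreasing, and its orbits are monotone and bounded. If $F_S$ is constant, all breakaway forces equal $s$. Finally, after its last stick a motion is a planar trajectory without self-crossings. By the Jordan curve theorem it meets the transversal half-line $y=0$, $q>F_K(v_0)$ in a monotone sequence.

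For nondecreasing $F_K$ we have $F_+=F_-=F_K(v_0)$, and (5) reduces to $F_S(\infty)\le s+2F_K(v_0)$. This proves the "only if" part of the Corollary. The "if" part follows from Theorem 1, because a concave, nonconstant $F_S$ has $a>0$. For constant $F_K$ one has $g(q)=2F_K-q$, so overshooting after a stick needs $F_S(\infty)>s+2F_K$. (The threshold printed in [4] has $F_K$ in place of $2F_K$.)

If $F_+>F_-$, however, (5) fails for large $u$, no matter how weak the aging is. We now show that weakening really does cause overshooting in this limit. Let $u\to\infty$ with $v_0$ bounded and with $\Gamma(v_0)/v_0$ bounded below by a positive constant. Let $q$ stay in a bounded part of $[s,\infty)$.

Continue the lagging vector field beyond $y=u$ by extending $F_K$ smoothly to negative arguments. In the variables $(q-F_0)/u$ and $y/u$, its solution converges to $(\sin t,\cos t)$ uniformly on $[0,3\pi]$. Since $F_K$ is locally Lipschitz, the energy $E=(q-F_0)^2+y^2$ obeys

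$$\dot E=2u\cos t\,\big[F_K(v_0(1-\cos t))-F_0\big]+o(uv_0).$$

Up to a time $2\pi+o(1)$ it therefore gains $4u\Gamma(v_0)+o(uv_0)>0$.

At one such time the solution passes $q=F_0$, and there $y>u$. So the true slip has arrived by then. By (b) it cannot arrive before the time $\pi-o(1)$. Because $y/u\to\cos t$, its arrival time is $2\pi+o(1)$. Thus

$$\big(F_0-g(q)\big)^2=(q-F_0)^2+4u\Gamma(v_0)+o(uv_0).\tag{10}$$

Suppose that $g(q)<-s$. In the following overshoot $y^2\le u^2+g^2=u^2+O(u)$. The relative velocity then tends to zero, and $\bar\varphi\to F_0$. Both slips last a bounded time and $\varphi'=O(v_0/u)$, so the exponentials in (7) and (8) tend to one. This yields

$$P(q)=-g(q)-2F_0+o(1),\qquad P'(q)=\frac{q-F_0}{F_0-g(q)}\,[1+o(1)].\tag{11}$$

Call $(u_*,v_*)$ a *border* if $g(s)<-s$ and $P(s)=s$ there, and if $P(s)<s$ at parameters arbitrarily close by. At a border the block returns, after one overshoot, exactly to the edge of the sticking interval. This is an analogue of the crossing-sliding bifurcation [11].

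A border exists under the hypothesis of Theorem 1. To see this, consider

$$\Pi(u,v_0)=\hat g\big(\min\{g(s),-s\}\big).$$

By (d) this function is continuous on the whole quadrant $u,v_0>0$. By (8) it is less than $s$ wherever $g(s)\ge-s$, and elsewhere it equals $P(s)$.

Choose $v_0$ so small that $F_+<s$. For $u\to0$, (9) shows that $g(s)\ge 2F_--s-o(1)>-s$, so $\Pi<s$. On the other hand, if $\Gamma(v_0)>0$ and $u$ is large, then (10) and (11) give $\Pi>s$. Join a point of the first kind to one of the second by a path. The first point on the path with $\Pi=s$ is a border.

We now add aging and show that there is chaos next to *every* border. Let $p=P'(s)>0$ at the border. Choose an integer $n\ge1$ and a number $B$ with

$$\max\{1,p^{-n}\}<B<1+p^{-1}+\dots+p^{-n}.\tag{12}$$

This range is never empty. Put $r_*=a(1+p/B)>a$. Below, the symbols $o$ and $O$ refer to the limit $(u,v_0,r)\to(u_*,v_*,r_*)$ within the open set where

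$$\mu=s-P(s)>0.$$

In this limit $\mu\to0$.

Suppose an overshoot arrives at $s-z$ with $|z|$ small. If $z\ge0$, the block sticks for the time $t$ given by

$$rt-[F_S(t)-s]=z.$$

The left side has a positive derivative near $t=0$. The breakaway force is therefore $s+K(z)$, where $K$ is $C^2$, $K(0)=0$ and

$$K'(0)=\frac{a}{r-a}\to\frac Bp.$$

If $z<0$, the block does not stick and starts a lagging slip at $s+|z|$. With $Q(\xi)=P(s+\xi)-P(s)$, the next overshoot arrives at $s-z'$, where

$$z'=\begin{cases}\mu-Q(K(z)),& z\ge0,\\[2pt] \mu-Q(-z),& z<0.\end{cases}\tag{13}$$

To leading order this is a skew tent map with slopes $p$ and $-B$, whose dynamics is well known [12–14]. Its fold has a simple origin. A block that sticks and ages breaks away above $s$, and so it joins the path of a block that was too far out to stick at all. The slope $B$ involves only the ratio $a/r$, not the total amount of aging.

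To control the nonlinear terms, we follow (13) from one stick to the next. For $z\in[0,\mu]$ put $\psi_0(z)=\mu-Q(K(z))$. As long as $\psi_j(z)<0$, put $\psi_{j+1}(z)=\mu-Q(-\psi_j(z))$. For $j\le n$ all arguments of $K$ and $Q$ are $O(\mu)$. Induction on $j$ gives, uniformly in $z$,

$$\psi_j(z)=\mu(1+p+\dots+p^j)-Bp^jz+o(\mu),\qquad \psi_j'(z)=-Bp^j+o(1).\tag{14}$$

By the right inequality in (12), $\psi_n$ is positive wherever it is defined. So there is a first index $j\le n$ with $\psi_j(z)\ge0$, and the block sticks again at $\tau(z)=\psi_j(z)\in[0,\mu]$.

Each $\psi_j$ is decreasing. Hence $\tau$ has at most $n+1$ branches, and at each junction it jumps from $0$ to $\mu$. There is at least one junction, since $B>1$ gives $\psi_0(\mu)<0$. By the left inequality in (12), $Bp^j>1$ for all $j\le n$.

On $I=[s,s+K(\mu)]$ the stick-slip map is $T(s+K(z))=s+K(\tau(z))$. Since $K'=B/p+o(1)$ on $[0,\mu]$, its slopes are also $-Bp^j+o(1)$. This proves property 1 of a chaotic apparatus.

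For the other two properties we use two classical theorems on interval maps with finitely many $C^2$ branches and $\inf|T'|>1$.

- Lasota and Yorke [15] proved that the time averages of any transported probability density converge in $L^1$ to an invariant density.
- Li and Yorke [16] proved that the invariant densities are combinations of finitely many ergodic ones. The supports of these are invariant finite unions of intervals with disjoint interiors. Each support contains a junction in its interior.

In our case $T$ tends to the upper end of $I$ on the right of every junction. All supports therefore contain a common interval at that end, so there is only one. This is property 2.

By Birkhoff's theorem, the set $N$ of starting values that are not distributed according to the invariant measure is null for that measure. It satisfies $T^{-1}N=N$. Transporting the uniform density therefore leaves the mass of $N$ unchanged, while the time averages converge to the invariant density. So $N$ has Lebesgue measure zero, which is property 3.

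The argument holds for all $(u,v_0,r)$ near $(u_*,v_*,r_*)$ with $\mu>0$, and this is a nonempty open set. Theorem 1 and the Corollary are proved.

We turn to Theorem 2. Now $F_0>0$ and $\Gamma(v)=\pi\gamma v/2+O(v^2)$. Let $v_0\to0$ while $C=2\pi\gamma uv_0$ stays in a small closed interval around

$$C_*=8F_0(s+F_0).$$

By (10), $g(s)$ is close to $-s-2F_0$. By (c), $g(q)<-s$ for all $q\ge s$. By (10) and (11),

$$P(q)\to\sqrt{(q-F_0)^2+C}-3F_0\tag{15}$$

in $C^1$ on bounded sets, uniformly in $C$.

At $q=s$ the limit is strictly increasing in $C$. For $C=C_*$ it equals $s$ and has the slope $p_0$. So for each small $v_0$ there is a first value of $C$ with $P(s)=s$. It is a border, with $C\to C_*$ and $p\to p_0$, and this gives (4). For $r=\rho a$ we have $B=p/(\rho-1)$, and (3) is exactly (12) with $p=p_0$. The apparatus is therefore chaotic for all masses slightly below the border value.

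It remains to show that $I$ absorbs all motions. We first prove that

$$P(q)<q\quad\text{for all }q\ge s.\tag{16}$$

Put $d=q-F_0$. For small $v_0$ we have $F_+=F_0$. Then (9) gives

$$(F_0-g)^2\le d^2+4\Delta R+4\Delta^2\le(d+2\Delta R/d)^2.$$

Together with (8) this yields

$$P(q)<-g(q)\le q-2F_0+2\Delta\sqrt{1+u^2/d^2}.$$

So (16) holds whenever $\Delta\sqrt{1+u^2/d^2}<F_0$. There are three ranges of $d$.

1. We always have $\Delta\le F_0-\inf F_K<F_0$. So there is a constant $L$, independent of $v_0$, such that the condition holds for $d\ge Lu$.
2. For $d\le Lu$ and large $u$ we have $q_{\max}\le(L+2)u$. The energy decreases for $y<0$, so the relative velocity stays below $(L+3)v_0$. By the remark after (9) we may take $\Delta\le c\,v_0$, with $c$ independent of $v_0$. Then $\Delta\sqrt{1+u^2/d^2}\le cv_0+c\,uv_0/d$, and $uv_0$ is bounded. So the condition holds for small $v_0$ and $D\le d\le Lu$, where $D$ is another constant.
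3. For $d\le D$, (15) gives $P'<1$ when $v_0$ is small. Since $P(s)<s$, (16) follows here as well.

Next, every orbit in $y<u$ other than the equilibrium arrives. Outside the loop of the slip from $s$ this was shown in (c). Inside it the relative velocity is below $3v_0$, so for small $v_0$ the divergence $\varphi'(y)$ is positive. The equilibrium is then repelling, and Bendixson's criterion excludes closed orbits. By the Poincaré–Bendixson theorem no other orbit can stay inside forever.

Every overshoot arrives as well, and every stick ends because $F_S(t)/t\to0$. Each motion other than continuous sliding thus starts a lagging slip at some $q\ge s$. By (16) the iterates of $P$ decrease, and they cannot converge to a point of $[s,\infty)$. So one of them is at most $s$. Since $P$ is increasing, the first such iterate is at least $P(s)=s-\mu$. The block therefore sticks with $z\in[0,\mu]$, and its next breakaway force lies in $I$. All the estimates used are uniform for small $v_0$ and for $C$ near $C_*$, so they persist under small changes of the apparatus. Theorem 2 is proved.

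Theorem 1 is not restricted to laws that fall from the start. It also covers the boundary lubrication law used for the bifurcation diagram in Fig. 3 of [4]. That law satisfies $F_K(v)\ge2.57\,v$ on $[0,0.15]$ and $F_K<0.085$ on $[0.4,0.8]$. Hence

$$\Gamma(0.4)\ge1.028\int_0^{\arccos(5/8)}(1-\cos\theta)\cos\theta\,d\theta-0.085>0.006 .$$

With any positive initial aging rate it becomes chaotic for a suitable apparatus.

The results have limits. The chaotic windows are open but can be narrow. For $s=2F_0$ and $n=1$, (3) requires $\kappa v_0/a$ to lie between $31/30$ and $26/25$. The attractors constructed here are small, and their sticks are short. Phenomenological laws are least reliable close to the transitions between sticking and sliding [4], so the theorems are statements about the model and not about a particular experiment. The proof of chaos also does not cover $F_S(0)=F_K(0)$, where $p$ vanishes, or an infinite initial aging rate.

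In summary, chaos in the unforced spring-block system does not need strong aging. Velocity weakening supplies the energy for overshooting, and the earliest stage of aging folds the return map. The stretching is set by the ratio of the aging rate to the loading rate, which the apparatus controls. For kinetic friction with a negative initial slope, the resulting chaotic stick-slip motion can be the only attractor.
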